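# Barriers for paths of any modulus of continuity, in every dimension and with prescribed conformal welding

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Known results

A path *crosses* a Jordan curve if its endpoints lie in different complementary components. Pugh and Wu [PW] showed that a generic Jordan curve cannot be crossed at a single point by a rectifiable arc. Answering a question of Sauter [Sa], Burkart [Bu] constructed a Jordan curve $\Gamma$ with $H^1(\sigma\cap\Gamma)>0$ for every rectifiable crossing arc $\sigma$. He also showed that the set of points where such an arc actually changes sides is uncountable. To my knowledge this is the strongest result of its kind.

Burkart observed that his curve has log-singular welding. Let $\mathbb D$ be the unit disc, $\mathbb T=\partial\mathbb D$ and $\mathbb D^*=\hat{\mathbb C}\setminus\overline{\mathbb D}$. A *welding* of $\Gamma$ is $h=g^{-1}\circ f|_{\mathbb T}$, where $f$ and $g$ map $\mathbb D$ and $\mathbb D^*$ conformally onto the inside and outside of $\Gamma$. It is *log-singular* if, for some Borel set $E$, both $E$ and $h(\mathbb T\setminus E)$ have zero logarithmic capacity.

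Bishop [Bi] proved that the log-singular homeomorphisms are exactly the weldings of his *flexible* curves. In 2026 Rodriguez [Ro] proved that each of them is the welding of a curve of positive area, and of a curve of any Hausdorff dimension in $[1,2]$.

### New results

A *modulus* is a nondecreasing function $\omega:[0,1]\to[0,\infty)$ with $\omega(t)\ge t$ and $\omega(t)\to0$ as $t\to0$. Let $\mathcal K_n$ be the set of paths $\sigma:[0,1]\to\mathbb R^d$ with
$$|\sigma(t)|\le n,\qquad |\sigma(s)-\sigma(t)|\le n\,\omega(|s-t|).$$
This set is compact, and it is closed under taking affinely reparametrized subpaths. An *$\omega$-path* is a member of some $\mathcal K_n$. Paths need not be injective, and we write $\sigma$ also for the trace.

Let $\Sigma\subset\mathbb R^d$ be a topological $(d-1)$-sphere with inside $\Omega^-$ and outside $\Omega^+$. As in [Bu], the *piercing set* of $\sigma$ is
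$$\mathcal P(\sigma)=\overline{\sigma\cap\Omega^-}\cap\overline{\sigma\cap\Omega^+}\ \subset\ \sigma\cap\Sigma .$$
Call $\Sigma$ an **$\omega$-barrier** if $H^1(\mathcal P(\sigma))>0$ for every $\omega$-path $\sigma$ crossing $\Sigma$.

**Theorem A.** *For every $d\ge2$ and every modulus $\omega$ there is a homeomorphism $F$ of $\mathbb R^d$ such that $F(S^{d-1})$ is an $\omega$-barrier. Moreover:*

1. *Such $F$ are dense in $\operatorname{Homeo}(\mathbb R^d)$ in the compact-open topology.*
2. *Given $n$ and $\varepsilon>0$, there is such an $F$ with $H^1(\mathcal P(\sigma))\ge\operatorname{diam}\sigma-\varepsilon$ for all $\sigma\in\mathcal K_n$.*

**Theorem B.** *For an orientation-preserving homeomorphism $h$ of $\mathbb T$, the following are equivalent.*

1. *$h$ is log-singular.*
2. *$h$ is a welding of a Jordan curve that meets every rectifiable crossing arc in positive length.*
3. *For every modulus $\omega$ and every compact totally disconnected $L\subset\mathbb C$, $h$ is a welding of an $\omega$-barrier containing $L$.*

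These theorems improve the earlier results in the following ways.

* **Rectifiability is not needed.** With $\omega(t)=1/\log(e/t)$, one curve works for all Hölder paths of all exponents. It therefore works for all paths of finite $p$-variation, for all $p<\infty$.
* **The conclusion is stronger.** The piercing set itself has positive length, whereas it was only known to be uncountable.
* **Every dimension is covered**, and the spheres are tame.
* **The weldings of curves with Burkart's property are characterized.** Gluing the Riemann maps shows that every flexible curve is carried to an $\omega$-barrier by a homeomorphism of $\hat{\mathbb C}$ that is conformal off the curve.
* **The Denjoy–Riesz theorem holds with any prescribed log-singular welding:** every compact totally disconnected set lies on a curve with that welding. Taking $L$ of positive area gives Rodriguez's positive-area theorem. We do not recover his result on dimensions below $2$.

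Theorem A is sharp in two respects. First, the sphere must depend on $\omega$. Indeed, the $F$-image of a radial segment crosses it at one point, and every path is an $\omega$-path for some $\omega$. Second, line segments show that $H^1$ cannot be replaced by $H^s$ with $s>1$, and that the coefficient of $\operatorname{diam}\sigma$ in (2) cannot be increased.

### Method and conventions

We first build totally disconnected sets that meet paths in positive length, and then thread a sphere through them. Threading goes back to Denjoy and Riesz, and Baire category in homeomorphism groups was used in [PW]. The idea of bringing two conformal maps together by growing fingers over sets of small capacity is Bishop's [Bi]; see also [Ro]. The new point there is that the fingers can avoid a prescribed totally disconnected set.

We write $N_\delta(A)$ for the closed $\delta$-neighbourhood of $A$. We often use *squeezing*: if $Q$ is a closed cube or Jordan disc, any compact subset of $\operatorname{int}Q$ can be moved into any nonempty open subset of $Q$ by a homeomorphism of $Q$ fixing $\partial Q$. The modulus $\omega$ is fixed from now on.

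## 2. Totally disconnected sets that catch paths

Let $\mathbb I=(\mathbb R\setminus\mathbb Q)^d$, a totally disconnected set.

**Proposition 1.** *There is a homeomorphism $\Theta$ of $\mathbb R^d$ such that, for all $n$ and $\varepsilon>0$, some compact set $C_{n,\varepsilon}\subset\Theta(\mathbb I)$ satisfies*
$$H^1(\sigma\cap C_{n,\varepsilon})\ge\operatorname{diam}\sigma-\varepsilon\qquad\text{for all }\sigma\in\mathcal K_n .$$

*Proof.* Fix $n$ and a unit vector $e$, and let $\Pi$ be the orthogonal projection onto $e^\perp$. Let $\mathcal G$ be the family of maps
$$\gamma(x)=xe+\Pi\sigma(\tau(x)),\qquad x\in[-n,n],$$
where $\sigma\in\mathcal K_n$ and $\tau:[-n,n]\to[0,1]$ is nondecreasing. By the theorems of Arzelà–Ascoli and Helly, every sequence in $\mathcal G$ has a subsequence converging pointwise to a member of $\mathcal G$. For compact $T$ put
$$m(T)=m_{n,e}(T)=\sup_{\gamma\in\mathcal G}|\gamma^{-1}(T)|,$$
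where $|\cdot|$ is Lebesgue measure.

*Step 1: $m(N_\delta(T))\to m(T)$ as $\delta\to0$.* If $\delta_j\to0$ and $\gamma_j\to\gamma$ pointwise, then
$$\limsup_j\mathbf 1_{N_{\delta_j}(T)}(\gamma_j(x))\le \mathbf 1_T(\gamma(x)).$$
Apply the reverse Fatou lemma to a convergent subsequence of almost extremal $\gamma_j$.

*Step 2: if $T$ is compact with zero volume and $\varepsilon>0$, there are volume-preserving homeomorphisms $Y$, arbitrarily close to the identity in the uniform norm, with $m(Y(T))<\varepsilon$.*

Let $Q\subset e^\perp$ be a small cube about $0$, of $(d-1)$-volume $|Q|$. Let $p:\mathbb R\to Q$ be a continuous $1$-periodic map carrying Lebesgue measure on $[0,1]$ to normalized Lebesgue measure on $Q$. A Hilbert curve run forth and back will do, or a tent function if $d=2$. The shears
$$Y_k(z)=z+p(k\,e\cdot z)$$
preserve volume, and $Y_k^{-1}\gamma(x)=\gamma(x)-p(kx)$ for $\gamma\in\mathcal G$.

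Choose a continuous compactly supported $\varphi\ge\mathbf 1_T$ with $\int\varphi<\varepsilon|Q|$. Choose $\gamma_k$ attaining $m(Y_k(T))$ to within $1/k$, and pass to a subsequence with $\gamma_k\to\gamma$ pointwise. Along it, uniform continuity of $\varphi$ and bounded convergence give
$$\limsup_k m(Y_k(T))\le\lim_k\int_{-n}^n\varphi(\gamma(x)-p(kx))\,dx=\frac1{|Q|}\int_{-n}^n\!\int_Q\varphi(\gamma(x)-y)\,dy\,dx .$$
The equality holds for step functions $\gamma$ by periodicity, and in general by approximation. Since $e\cdot\gamma(x)=x$, the right side is at most $|Q|^{-1}\int\varphi<\varepsilon$.

*Step 3: choice of $\Theta$.* Write $\mathbb R^d\setminus\mathbb I=\bigcup_{i\ge1}T_i$ with $T_i$ compact and null. The volume-preserving homeomorphisms form a closed subgroup of the Polish group $\operatorname{Homeo}(\mathbb R^d)$. In this subgroup the set $\{\Theta:m_{n,e}(\Theta(T_i))<1/k\}$ is open by Step 1 and dense by Step 2. By Baire's theorem there is $\Theta$ with $m_{n,e}(\Theta(T_i))=0$ for all $n,i$ and all $e$ in a countable dense set $\mathcal E$ of unit vectors.

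*Step 4: the compact sets.* Given $n$ and $\varepsilon$, take a finite $\varepsilon/(4n)$-net $\mathcal E_0\subset\mathcal E$ of the unit sphere. By Step 1 there are bounded open sets $U_i\supset\Theta(T_i)$ with $m_{n,e}(\overline{U_i})<2^{-i-1}\varepsilon$ for all $e\in\mathcal E_0$. Put
$$C_{n,\varepsilon}=\overline B(0,n)\setminus\bigcup_iU_i .$$

Let $\sigma\in\mathcal K_n$ have diameter greater than $\varepsilon$, attained at parameters $s<t$. For some $e\in\mathcal E_0$, the interval $I=[e\cdot\sigma(s),e\cdot\sigma(t)]$ has length at least $\operatorname{diam}\sigma-\varepsilon/2$. For $x\in I$, let $\tau(x)$ be the first time in $[s,t]$ at which $e\cdot\sigma=x$. Extend $\tau$ by constants. It is nondecreasing, and the corresponding $\gamma\in\mathcal G$ equals $\sigma\circ\tau$ on $I$.

Thus $\gamma(x)\in\sigma\cap C_{n,\varepsilon}$ for all $x\in I$ outside a set of measure at most $\varepsilon/2$. The projection $z\mapsto e\cdot z$ does not increase $H^1$, and the estimate follows. ∎

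Put $X=\bigcup_{n,k}C_{n,1/k}\subset\Theta(\mathbb I)$.

**Lemma 2.** *Let $n\ge1$ and $\delta>0$. Let $S$ be compact, and let $L$ be compact and totally disconnected. There are pairwise disjoint compact sets*
$$C,\ M^-,\ M^+\subset (X\cap N_\delta(S))\setminus L$$
*with the following property. If $\sigma\in\mathcal K_n$, $\operatorname{diam}\sigma>2\delta$ and $p\in\sigma\cap S$, then each of the three sets meets $\sigma\cap\overline B(p,\delta)$ in positive $H^1$-measure.*

We call these sets *traps for* $(n,\delta,S,L)$.

*Proof.* It suffices to find one such set, since we can then add it to $L$ and repeat. Partition $L$ into finitely many compact sets of diameter less than $\delta/2$. Choose $r<\delta/8$ so that their closed $2r$-neighbourhoods are disjoint. For some $k>1/r$ put
$$C=\{z\in C_{n,1/k}\cap N_\delta(S):\operatorname{dist}(z,L)\ge r\}.$$

The path $\sigma$ has a subpath in $\overline B(p,\delta)$ of diameter at least $\delta$. Being connected, this subpath contains a point $q\notin N_{2r}(L)$. It therefore has a further subpath in $\overline B(q,r)$ of diameter at least $r$. By Proposition 1, the latter meets $C$ in measure at least $r-1/k$. ∎

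Both theorems use the following criterion.

**Lemma 3.** *Let $\delta_n\to0$, and let $L_n\subset S_n$ be compact sets with $L_n$ totally disconnected. Let $C_n,M_n^-,M_n^+$ be traps for $(n,\delta_n,S_n,L_n)$, and suppose $L_{n+1}=L_n\cup C_n$. Let $\Sigma$ be a topological sphere such that*

* *(a) $L_n\subset\Sigma$ and $M_n^\pm\subset\Omega^\pm$ for all $n$;*
* *(b) every path crossing $\Sigma$ meets $S_n$ for all large $n$.*

*Then $\sigma\cap L_n\subset\mathcal P(\sigma)$ for every $n$ and every nonconstant $\omega$-path $\sigma$, and $\Sigma$ is an $\omega$-barrier.*

*Proof.* Let $p\in\sigma\cap L_n$. For large $k$ we have $\sigma\in\mathcal K_k$, $\operatorname{diam}\sigma>2\delta_k$ and $p\in S_k$. So $\sigma$ meets both $M_k^-$ and $M_k^+$ within distance $\delta_k$ of $p$. Hence $p\in\mathcal P(\sigma)$.

If $\sigma$ crosses $\Sigma$, then (b) gives $H^1(\sigma\cap C_n)>0$ for large $n$. Since $C_n\subset L_{n+1}$, we get $H^1(\mathcal P(\sigma))>0$. ∎

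## 3. Proof of Theorem A

**Lemma 4.** *For a dense set of $G\in\operatorname{Homeo}(\mathbb R^d)$, we have $0\notin G(X)$ and the map $G/|G|$ is injective on $X$.*

*Proof.* Write $X$ as an increasing union of compact sets $X_j$. Let $\mathcal U_j$ be the set of $G$ such that $0\notin G(X_j)$, and $G(x),G(y)$ lie on different rays from $0$ whenever $x,y\in X_j$ and $|x-y|\ge1/j$. This set is open by compactness. By Baire's theorem it suffices to show that it is dense.

Fix any $G$. Since $\Theta^{-1}(X_j)\subset\mathbb I$, this set is covered by the interiors of finitely many cubes $Q_i$ of the standard grid of mesh $1/k$, each of which meets it. Choose $q_i\in\operatorname{int}Q_i$ so that the points $G\Theta(q_i)$ are nonzero and lie on different rays.

Let $H$ be the identity outside the cubes, and let it squeeze $\Theta^{-1}(X_j)\cap Q_i$ into a sufficiently small neighbourhood of $q_i$. For large $k$, the map $G\Theta H\Theta^{-1}$ belongs to $\mathcal U_j$ and is as close to $G$ as we wish. ∎

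Fix such a $G$. Write $G(x)=r(x)\theta(x)$ in polar coordinates. For continuous $\rho:S^{d-1}\to(0,\infty)$ put
$$S(\rho)=G^{-1}\{\rho(\vartheta)\vartheta:\vartheta\in S^{d-1}\}.$$
On any compact subset of $X$, the map $\theta$ is a homeomorphism onto its image.

Start with any compact $L_1\subset X$ and any $\rho_1$ with $L_1\subset S(\rho_1)$. Such a $\rho_1$ exists by Tietze's theorem. Let $0<\eta<\min\rho_1$ and $\eta_n=4^{-n}\eta$.

Suppose we have $\rho_n$ and a compact set $L_n\subset X\cap S_n$, where $S_n=S(\rho_n)$. Choose $\delta_n<1/n$ so that $G\ne0$ and $|r-\rho_n\circ\theta|\le\eta_n$ on $N_{\delta_n}(S_n)$. Take traps for $(n,\delta_n,S_n,L_n)$ and put $L_{n+1}=L_n\cup C_n$. Tietze's theorem gives $\rho_{n+1}$ with $\|\rho_{n+1}-\rho_n\|_\infty\le2\eta_n$ and
$$\rho_{n+1}\circ\theta=r\ \text{ on }L_{n+1},\qquad \rho_{n+1}\circ\theta=r\mp\eta_n\ \text{ on }M_n^\pm .$$

The $\rho_n$ stay positive and converge uniformly to a positive function $\rho$ with
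$$\|\rho-\rho_1\|_\infty\le\tfrac23\eta,\qquad\|\rho-\rho_{n+1}\|_\infty\le\tfrac23\eta_n .$$
So $\Sigma=S(\rho)$ satisfies (a) of Lemma 3. It satisfies (b) because two points on opposite sides of $\Sigma$ are on opposite sides of $S_n$ for large $n$. Thus $\Sigma$ is an $\omega$-barrier. It equals $F(S^{d-1})$ for the homeomorphism $F(t\vartheta)=G^{-1}(t\rho(\vartheta)\vartheta)$.

For (1), take $L_1=\emptyset$ and $\rho_1\equiv1$. Then $F\to G^{-1}$ as $\eta\to0$, and the available maps $G^{-1}$ are dense. For (2), take $L_1=C_{n,1/k}$ with $1/k<\varepsilon$, and use $\sigma\cap L_1\subset\mathcal P(\sigma)$ for nonconstant $\sigma$. ∎

## 4. Thin fingers

From now on $d=2$. We use the following classical facts.

* **(F1)** A Borel set of zero capacity has open neighbourhoods of arbitrarily small capacity. If $E\subset\mathbb T$ is a finite union of nondegenerate closed arcs, with equilibrium measure $\nu$, then $\int\log\frac1{|z-\xi|}\,d\nu(\xi)$ is continuous on $\mathbb C$. It is at most $\log(1/\operatorname{cap}E)$, with equality on $E$. See [GM, Ch. III] and [Po, Ch. 9].
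* **(F2)** (Radó.) If parametrized Jordan curves converge uniformly to a parametrized Jordan curve, their normalized Riemann maps converge uniformly on $\overline{\mathbb D}$. Also, the Riemann map of a smooth Jordan domain extends to a diffeomorphism of the closures. See [Po, Chs. 2, 3].
* **(F3)** A homeomorphism between plane domains can be approximated by a diffeomorphism between the same domains, to within any positive continuous error function [Mo, Mu].
* **(F4)** A compact totally disconnected subset of an open plane set $U$ is covered by the interiors of finitely many disjoint closed Jordan discs in $U$ of arbitrarily small diameter [Mo].
* **(F5)** Every measurable $\mu$ with $\|\mu\|_\infty\le k<1$ is the Beltrami coefficient of a unique quasiconformal homeomorphism $w$ of $\hat{\mathbb C}$ fixing $0,1,\infty$. For fixed $k$, $w$ tends uniformly to the identity as the area of $\{\mu\neq0\}$ tends to $0$ [LV, Chs. IV, V].

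Distances and areas on $\hat{\mathbb C}$ are spherical. To *interpolate* between two circle homeomorphisms near the identity means to interpolate linearly between their lifts near the identity. This gives homeomorphisms near the identity, and it gives diffeomorphisms if both maps are diffeomorphisms. Put $D_s=\{|z|<e^s\}$.

In this section $E\subset\mathbb T$ is a nonempty finite union of nondegenerate closed arcs. An *$(E,\delta)$-map* is a univalent function $\chi$ on a neighbourhood of $\overline{\mathbb D}$ with $\chi(0)=0$ and
$$\chi(\zeta)=e^{u(\zeta)}\alpha(\zeta)\qquad(\zeta\in\mathbb T).$$
Here $0\le u\le2$, $u\ge1$ on $E$, and $\alpha$ is an orientation-preserving circle homeomorphism within $\delta$ of the identity. In particular $\chi(\overline{\mathbb D})$ is star-shaped and lies between $\overline{\mathbb D}$ and $\overline{D_2}$.

**Lemma 5.** *Let $\ell\in\mathbb N$ and $b,\delta>0$. If $\operatorname{cap}E$ is small enough, there is an $(E,\delta)$-map $\chi$ such that $\chi(\overline{\mathbb D})\setminus\mathbb D$ has Euclidean area less than $\delta$ and misses the rays $\{e^s\xi:s\ge b,\ \xi^\ell=1\}$.*

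*Proof.* Let $\varepsilon=2/\log(2/\operatorname{cap}E)$, which we may assume is small. For $r<1$ put
$$\psi(z)=z\exp\Big(\varepsilon\int\log\frac2{1-rz\bar\xi}\,d\nu(\xi)\Big),\qquad u=\log|\psi|\ \text{ on }\mathbb T .$$
By (F1), $0\le u\le2$, and $u\ge1$ on $E$ if $r$ is close to $1$. The mean of $u$ is $\varepsilon\log2$, and $|\arg(\psi(z)/z)|\le\varepsilon\pi/2$. Moreover,
$$\operatorname{Re}\frac{z\psi'(z)}{\psi(z)}=1-\frac\varepsilon2+\frac\varepsilon2p(z)>0,\qquad p(z)=\int\frac{1-|rz|^2}{|\xi-rz|^2}\,d\nu(\xi).$$
So $\psi$ is univalent and starlike on $\overline{\mathbb D}$, and $\arg\psi$ increases strictly along $\mathbb T$. Since $p$ has mean $1$ on $\mathbb T$,
$$\operatorname{area}\big(\psi(\overline{\mathbb D})\setminus\mathbb D\big)=\frac12\int_{\mathbb T}(e^{2u}-1)\Big(1-\frac\varepsilon2+\frac\varepsilon2p\Big)\le\frac{e^4}2\int_{\mathbb T}\Big(2u+\frac\varepsilon2p\Big)\le A\varepsilon$$
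for an absolute constant $A$.

By star-shapedness, the set of angles $\theta\in[0,2\pi)$ with $e^{b+i\theta}\in\psi(\overline{\mathbb D})$ has measure at most $A\varepsilon/b$. Hence for some $t\in[0,2\ell A\varepsilon/b]$, the map $\chi=e^{it}\psi$ omits on $\overline{\mathbb D}$ all the points $e^b\xi$ with $\xi^\ell=1$. It then omits the rays beyond them. For small $\varepsilon$ it has all the required properties. ∎

In the next lemma it is essential that $K$ and $W$ do not depend on $\delta$ or $E$.

**Lemma 6.** *Let $P:\overline{D_3}\to\hat{\mathbb C}$ be a topological embedding that is conformal in $\mathbb D$. Let $L$ be compact, totally disconnected and disjoint from $P(\overline{\mathbb D})$, and let $\eta>0$. There are $K\ge1$ and a compact set $W\subset\hat{\mathbb C}\setminus L$ with the following property.*

*For every $\delta>0$ and every $E$ of sufficiently small capacity, there are an $(E,\delta)$-map $\chi$ and an embedding $\tilde P:\overline{D_3}\to\hat{\mathbb C}$ such that:*

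1. *$\tilde P$ has the same image as $P$, equals $P$ on $\partial D_3\cup\{0\}$, and is within $\eta$ of $P$;*
2. *$\tilde P$ is conformal in $\mathbb D$ and $K$-quasiconformal in $\chi(\mathbb D)$;*
3. *$\tilde P(\chi(\overline{\mathbb D}))\subset W$, and $\tilde P(\chi(\overline{\mathbb D})\setminus\mathbb D)$ has area less than $\delta$.*

*Proof.* After a rotation of the sphere, the image of $P$ lies in $\mathbb C$. Choose $\ell\ge2$ so that changing $\arg z$ by at most $2\pi/\ell$ moves $P(z)$ by less than $\eta/2$. Let
$$Z=\overline{\mathbb D}\cup\{e^s\xi:0\le s\le2,\ \xi^\ell=-1\}.$$

*Step 1: avoiding $L$.* By (F4), cover $L'=P^{-1}(L)\cap\overline{D_{5/2}}$ by small disjoint discs in $D_3\setminus\overline{\mathbb D}$. Squeezing in each disc gives a homeomorphism $H$, equal to the identity off the discs, with $H(L')\cap Z=\emptyset$. If the discs are small enough, then $H^{-1}(Z)\subset D_{5/2}$, and $P_0=P\circ H^{-1}$ is within $\eta/4$ of $P$. We have $P_0(Z)\cap L=\emptyset$.

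*Step 2: smoothing.* By (F3), take diffeomorphisms $Q_j:D_3\to P(D_3)$ with $|Q_j(z)-P_0(z)|<(e^3-|z|)/j$. They extend to homeomorphisms of the closures with the same boundary values as $P$.

For large $j$, let $f_j:\mathbb D\to Q_j(\mathbb D)$ be conformal, with $f_j(0)=P(0)$ and $f_j'(0)/P'(0)>0$. By (F2), $f_j\to P$ uniformly on $\overline{\mathbb D}$. Also $k_j=Q_j^{-1}\circ f_j|_{\mathbb T}$ are circle diffeomorphisms tending uniformly to the identity. Let $k_{j,s}$ interpolate between $k_j$ at $s=0$ and the identity at $s=3$. Define
$$P_1=f_j\ \text{ on }\overline{\mathbb D},\qquad P_1(e^s\zeta)=Q_j(e^sk_{j,s}(\zeta))\quad(0\le s\le3).$$
These embeddings tend uniformly to $P_0$. Fix $j$ so large that $P_1$ is within $\eta/2$ of $P$ and $P_1(Z)\cap L=\emptyset$.

The map $P_1$ has the same image as $P$ and agrees with it on $\partial D_3\cup\{0\}$. It is conformal in $\mathbb D$. It is smooth with positive Jacobian up to $\mathbb T$ from each side, so it is bi-Lipschitz on $\overline{D_{5/2}}$.

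*Step 3: bundling the fingers.* Write the points of $\overline{D_3}\setminus\mathbb D$ as $e^{s+ix}\xi$, with $\xi^\ell=-1$ and $|x|\le\pi/\ell$. The compact sets
$$Z_b=\overline{D_{2b}}\cup\{e^{s+ix}\xi:0\le s\le2,\ |x|\le b\pi/\ell,\ \xi^\ell=-1\}$$
decrease to $Z$ as $b\to0$. Fix $b\in(0,1/2)$ so that $W=P_1(Z_b)$ misses $L$. Fix a continuous piecewise linear $c:[0,3]\to[b,1]$ with $c=1$ on $[0,b]\cup\{3\}$ and $c=b$ on $[2b,2]$.

Now take $\chi$ from Lemma 5, with a parameter $\delta'\le\delta$. The omitted rays are $x=\pm\pi/\ell$, $s\ge b$. So there is $x_0\in(0,\pi/\ell)$ such that $|x|\le x_0$ at all points of $\chi(\overline{\mathbb D})$ with $s\ge b$.

Let $\Lambda$ be the identity on $\overline{\mathbb D}$, and put $\Lambda(e^{s+ix}\xi)=e^{s+iy}\xi$. Here $y=c(s)x$ for $|x|\le x_0$, $y=x$ for $x=\pm\pi/\ell$, and $y$ is affine in $x$ on the two remaining intervals. Then $\Lambda$ is a bi-Lipschitz homeomorphism of $\overline{D_3}$ that fixes the boundary and preserves each sector.

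On $\chi(\overline{\mathbb D})\setminus\mathbb D$, the map $\Lambda$ is $(s,x)\mapsto(s,c(s)x)$. Hence it maps $\chi(\overline{\mathbb D})$ into $Z_b$ and does not increase area there. Its dilatation there is bounded in terms of $c$ alone. Thus $\tilde P=P_1\circ\Lambda$ satisfies (1)–(3) when $\delta'$ is small, with $K$ depending only on $P_1$ and $c$. ∎

## 5. Collars

Fix $h$. Form a topological sphere $\mathbf S$ from $\overline{\mathbb D}$, the cylinder $\mathbb T\times[0,6]$ and $\overline{\mathbb D^*}$ by identifying $(\zeta,0)$ with $\zeta\in\partial\mathbb D$, and $(\zeta,6)$ with $h(\zeta)\in\partial\mathbb D^*$.

A *collar* is a homeomorphism $\Phi:\mathbf S\to\hat{\mathbb C}$ that is conformal on $\mathbb D$ and $\mathbb D^*$, with $\Phi(\infty)=\infty$. Let $f_\Phi$ and $g_\Phi$ be its restrictions to the two closed discs. Let $A_\Phi=\Phi(\mathbb T\times(0,6))$, a bounded open annulus.

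A collar $\Psi$ is an *$(\eta,q)$-refinement* of $\Phi$ if
$$|\Psi(\zeta,t)-\Phi(\zeta,a_\zeta(t))|\le\eta\qquad\text{on }\mathbb T\times[0,6]$$
for some affine maps $a_\zeta:[0,6]\to[0,6]$ that depend continuously on $\zeta$ and have slopes in $(0,q]$. Under successive refinements, the errors $\eta$ add and the ratios $q$ multiply.

**Lemma 7.** *Given a collar $\Phi$ and $\eta>0$, there is $\eta'>0$ with the following property. Suppose that:*

* *$\tilde\Phi:\mathbf S\to\hat{\mathbb C}$ is a homeomorphism within $\eta'$ of $\Phi$;*
* *$\alpha,\beta$ are circle homeomorphisms within $\eta'$ of the identity;*
* *$u,v\ge0$ are continuous on $\mathbb T$, and $\max u+\max v<6$;*
* *$f$ and $g$ are conformal maps of $\mathbb D$ and $\mathbb D^*$, with $g(\infty)=\infty$, onto the $\tilde\Phi$-images of the parts of $\mathbf S$ below the curve $(\alpha,u)$ and above the curve $(\beta,6-v)$, respectively, and*
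$$f(\zeta)=\tilde\Phi(\alpha(\zeta),u(\zeta)),\qquad g(h(\zeta))=\tilde\Phi(\beta(\zeta),6-v(\zeta)).$$

*Then $f=f_\Psi$ and $g=g_\Psi$ for an $(\eta,q)$-refinement $\Psi$ of $\Phi$, where $q=1-\frac16\min(u+v)$.*

*Proof.* Let $\lambda_s=\alpha$ for $s\le\max u$, let $\lambda_s=\beta$ for $s\ge6-\max v$, and interpolate in between. Let $a_\zeta$ be the increasing affine map of $[0,6]$ onto $[u(\zeta),6-v(\zeta)]$. Put
$$\Psi(\zeta,t)=\tilde\Phi\big(\lambda_{a_\zeta(t)}(\zeta),\,a_\zeta(t)\big).$$
The map $(\zeta,s)\mapsto(\lambda_s(\zeta),s)$ is a homeomorphism of the cylinder. So $\Psi$ parametrizes the closed annulus between $f(\mathbb D)$ and $g(\mathbb D^*)$, with the required boundary values. The estimate follows from uniform continuity of $\Phi$ on the cylinder. ∎

**Lemma 8 (contraction).** *Suppose $h$ is log-singular. Let $\Phi$ be a collar, let $L\subset A_\Phi$ be compact and totally disconnected, and let $\eta>0$. Then $\Phi$ has an $(\eta,5/6)$-refinement $\Psi$ with $L\subset A_\Psi$.*

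*Proof.* Write $\bar h(\zeta)=\overline{h(\zeta)}$. Cut $\mathbf S$ along $\mathbb T\times\{3\}$ and identify each half with $\overline{D_3}$, as follows.

* Lower half: $z\mapsto z$ on $\overline{\mathbb D}$, and $e^s\zeta\mapsto(\zeta,s)$.
* Upper half: $z\mapsto1/z$ on $\overline{\mathbb D}$, and $e^s\bar h(\zeta)\mapsto(\zeta,6-s)$.

In these charts $\Phi$ gives two embeddings $P_-,P_+$ of $\overline{D_3}$, both conformal in $\mathbb D$. Take $\eta'$ from Lemma 7, and apply Lemma 6 to both embeddings with $L$ and error $\eta'/2$. Let $K$ be the larger of the two constants, and let $W$ be the union of the two compact sets.

Let $\delta>0$. By log-singularity and (F1), there are open sets $U,V\subset\mathbb T$ of arbitrarily small capacity with $U\cup h^{-1}(V)=\mathbb T$. Subdividing $\mathbb T$ into short arcs gives $\mathbb T=E_-\cup E_+$, where $E_-\subset U$ and $E_+\subset h^{-1}(V)$ are finite unions of closed arcs. Both are nonempty, since $\operatorname{cap}\mathbb T=1$.

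Lemma 6 now gives an $(E_-,\delta)$-map $\chi_-$, an $(\bar h(E_+),\delta)$-map $\chi_+$, and embeddings $\tilde P_\pm$. By Lemma 6(1), these embeddings glue to a homeomorphism $\Phi':\mathbf S\to\hat{\mathbb C}$ within $\eta'/2$ of $\Phi$.

Let $\mu$ be the Beltrami coefficient of $\tilde P_\pm^{-1}$ on the two disjoint sets $\tilde P_\pm(\chi_\pm(\mathbb D))$, and let $\mu=0$ elsewhere. Then $|\mu|\le(K-1)/(K+1)$, and $\mu$ vanishes off a set of area less than $2\delta$. Let $w$ be given by (F5). Since $K$ and $W$ are independent of $\delta$, for small $\delta$ the map $w$ is within $\eta'/2$ of the identity and $w(W)\cap L=\emptyset$. Put
$$\tilde\Phi=w\circ\Phi',\qquad f=w\circ\tilde P_-\circ\chi_-,\qquad g(z)=w\circ\tilde P_+\circ\chi_+(1/z).$$
The maps $f$ and $g$ are conformal, $g(\infty)=\infty$, and the closures of their images miss $L$.

Write $\chi_\pm=e^{u_\pm}\alpha_\pm$ on $\mathbb T$. The boundary formulas of Lemma 7 hold with
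$$\alpha=\alpha_-,\qquad u=u_-,\qquad\beta=\bar h^{-1}\circ\alpha_+\circ\bar h,\qquad v=u_+\circ\bar h .$$
For small $\delta$, both $\alpha$ and $\beta$ are within $\eta'$ of the identity. Finally $u,v\le2$, and $u+v\ge1$ on $E_-\cup E_+=\mathbb T$. Lemma 7 completes the proof. ∎

**Lemma 9 (absorption).** *Let $\Phi$ be a collar, let $L,M\subset A_\Phi$ be disjoint compact totally disconnected sets, and let $\eta>0$. Then $\Phi$ has an $(\eta,1)$-refinement $\Psi$ with*
$$L\subset A_\Psi,\qquad M\subset f_\Psi(\mathbb D),\qquad g_\Psi=g_\Phi .$$
*It also has one with $L\subset A_\Psi$, $M\subset g_\Psi(\mathbb D^*)$ and $f_\Psi=f_\Phi$.*

*Proof.* Take $\eta'$ from Lemma 7 and let $0<\delta<\eta'$. Cover $\Phi^{-1}(L\cup M)$ by small disjoint discs in $\mathbb T\times(0,6)$, none meeting both $\Phi^{-1}(L)$ and $\Phi^{-1}(M)$. Choose interior points of the discs with distinct $\mathbb T$-coordinates, and squeeze towards them.

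This gives a homeomorphism $H$ of $\mathbf S$, equal to the identity off the discs, and a finite union $J\subset\mathbb T$ of open arcs of total length less than $\delta$, such that $J\times(0,6)$ contains $H\Phi^{-1}(M)$ and misses $H\Phi^{-1}(L)$. If the discs are small, $\tilde\Phi=\Phi\circ H^{-1}$ is within $\eta'$ of $\Phi$.

Choose a continuous $u_0:\mathbb T\to[0,6)$ that vanishes off $J$ and whose graph lies strictly above $H\Phi^{-1}(M)$. Let $\Omega$ be the $\tilde\Phi$-image of the part of $\mathbf S$ below this graph. It is a Jordan domain containing $f_\Phi(\mathbb D)\cup M$, and its closure misses $L$. Let $f:\mathbb D\to\Omega$ be conformal with $f(0)=f_\Phi(0)$. Then
$$f(\zeta)=\tilde\Phi\big(\alpha(\zeta),u_0(\alpha(\zeta))\big)$$
for an orientation-preserving circle homeomorphism $\alpha$. After a rotation of $\mathbb D$ we have $\alpha(1)=1$.

For an arc $I$, the set $f_\Phi(I\setminus J)$ lies on the boundaries of both $f_\Phi(\mathbb D)$ and the larger domain $\Omega$. Monotonicity of harmonic measure gives
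$$|\alpha^{-1}(I)|\ge|I\setminus J|\ge|I|-\delta .$$
Applying this to both arcs between $1$ and $\zeta$ gives $|\alpha^{-1}(\zeta)-\zeta|\le\delta$. Now use Lemma 7 with $u=u_0\circ\alpha$, $v=0$, $\beta=\mathrm{id}$ and $g=g_\Phi$.

For the second assertion, interchange the two ends of the cylinder, make $|h(J)|<\delta$, and use harmonic measure at $\infty$. The same argument shows that $h\circ\beta\circ h^{-1}$ is within $\delta$ of the identity. So $\beta$ is within $\eta'$ of the identity when $\delta$ is small, and Lemma 7 applies again. ∎

## 6. Proof of Theorem B

**(3) ⇒ (2).** A rectifiable arc has a Lipschitz parametrization, so this is immediate.

**(2) ⇒ (1).** This is Burkart's observation. We may normalize $g(\infty)=\infty$, since Möbius maps of $\mathbb T$ preserve sets of zero capacity. Let $E$ and $E^*$ be the Borel sets of $\zeta\in\mathbb T$ for which
$$\int_0^1|f'(r\zeta)|\,dr=\infty\qquad\text{and}\qquad\int_1^2|g'(r\zeta)|\,dr=\infty,$$
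respectively. By Beurling's theorem [Be], both have zero capacity. If $\zeta\notin E$ and $h(\zeta)\notin E^*$, the two radial images form a rectifiable arc crossing the curve at a single point. So (2) forces $h(\mathbb T\setminus E)\subset E^*$.

**(1) ⇒ (3).** Let $L_1$ be $L$ together with two distinct points. Choose $z_0$ and $0<r<R$ with $L_1\subset\{r<|z-z_0|<R\}$. Let $h_t$, $0\le t\le6$, be an isotopy from the identity to $h$. A collar $\Phi_1$ with $L_1\subset A_{\Phi_1}$ is given by $z_0+rz$ and $z_0+Rz$ on the two discs, and by
$$\Phi_1(\zeta,t)=z_0+\big(r+\tfrac t6(R-r)\big)h_t(\zeta)$$
on the cylinder. Put $\eta_1=1$. We write $f_n,g_n,A_n$ for the objects attached to $\Phi_n$.

*Induction.* Suppose we have $\Phi_n$, $\eta_n$ and a compact totally disconnected $L_n\subset A_n$. Put
$$S_n=L_n\cup\Phi_n(\mathbb T\times\{3\}),$$
and choose $\delta_n<1/n$ with $N_{\delta_n}(S_n)\subset A_n$. Take traps $C_n,M_n^\pm$ for $(n,\delta_n,S_n,L_n)$, and put $L_{n+1}=L_n\cup C_n$. Make three refinements, each with error $\eta_n/3$:

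1. Apply Lemma 8 to the set $L_{n+1}\cup M_n^-\cup M_n^+$.
2. By Lemma 9, absorb $M_n^-$ into the inner domain, keeping $L_{n+1}\cup M_n^+$ in the annulus.
3. By Lemma 9, absorb $M_n^+$ into the outer domain, keeping $L_{n+1}$ in the annulus.

The result is an $(\eta_n,5/6)$-refinement $\Phi_{n+1}$ of $\Phi_n$ with
$$L_{n+1}\subset A_{n+1},\qquad M_n^-\subset f_{n+1}(\mathbb D),\qquad M_n^+\subset g_{n+1}(\mathbb D^*).$$
Choose $0<\eta_{n+1}\le\eta_n/2$ so that $B_{n+1}:=N_{2\eta_{n+1}}(\overline{A_{n+1}})$ misses $M_n^-\cup M_n^+$.

*Convergence.* For $k>n$, the collar $\Phi_k$ is a $(2\eta_n,(5/6)^{k-n})$-refinement of $\Phi_n$. Let
$$d_k=\max_\zeta\operatorname{diam}\Phi_k(\{\zeta\}\times[0,6]).$$
Uniform continuity of $\Phi_n$ gives $\limsup_kd_k\le4\eta_n$ for every $n$. Hence $d_k\to0$. Also
$$|\Phi_k(\zeta,t)-\Phi_n(\zeta,t')|\le2\eta_n+d_n\qquad(k>n,\ t,t'\in[0,6]).$$
So $\Phi_k(\zeta,t)$ converges uniformly to a continuous function $\gamma(\zeta)$ independent of $t$. This function is nonconstant, because $L_1\subset A_k$ for all $k$.

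By the maximum principle, $f_k\to f$ uniformly on $\overline{\mathbb D}$ and $g_k(z)/z\to g(z)/z$ uniformly on $\overline{\mathbb D^*}$, for functions $f$ and $g$ with
$$f=g\circ h=\gamma\quad\text{on }\mathbb T .$$
The leading coefficient of $g_k$ at $\infty$ has absolute value $\operatorname{cap}(\hat{\mathbb C}\setminus g_k(\mathbb D^*))\ge\frac14\operatorname{diam}L_1$. So $g(\infty)=\infty$.

By Hurwitz's theorem, $f$ and $g$ are univalent. By the same theorem, each point of $f(\mathbb D)$ lies in $f_k(\mathbb D)$ for all large $k$, and likewise for $g$. Therefore $f(\mathbb D)$, $g(\mathbb D^*)$ and $\bigcup_nL_n$ are pairwise disjoint. The set $\Gamma=\gamma(\mathbb T)$ is the boundary of both $f(\mathbb D)$ and $g(\mathbb D^*)$.

*$\gamma$ is injective.* Suppose $\gamma(a)=\gamma(b)=p$ with $a\ne b$. The $f$-image of the chord $[a,b]$ is a Jordan curve $J\subset f(\mathbb D)\cup\{p\}$. The connected set $g(\mathbb D^*)$ misses $J$, so it lies in one complementary component $U$ of $J$.

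The open set $f(\mathbb D)$ meets $J$, so it meets the other component $U'$. Hence $f$ maps one of the two components of $\mathbb D\setminus[a,b]$ into $U'$. Let $I$ be the arc of $\mathbb T$ bounding that component. Since $f(I)=g(h(I))$,
$$f(I)\subset(\overline U\cap\overline{U'})\setminus f(\mathbb D)=\{p\}.$$
This is impossible, because a nonconstant holomorphic function in $\mathbb D$ cannot be constant on a boundary arc.

Thus $\Gamma$ is a Jordan curve with $\Omega^-=f(\mathbb D)$ and $\Omega^+=g(\mathbb D^*)$. It has welding $h$ and contains every $L_n$, in particular $L$.

*$\Gamma$ is an $\omega$-barrier.* We check the remaining hypotheses of Lemma 3. For $k>n+1$, the loop $f_k|_{\mathbb T}$ is homotopic to $f_{n+1}|_{\mathbb T}$ within $B_{n+1}$. Indeed, first move it along straight segments to $\zeta\mapsto\Phi_{n+1}(\zeta,a_\zeta(0))$, and then move it down the cylinder.

Letting $k\to\infty$, we find that $\gamma$ and $f_{n+1}|_{\mathbb T}$ have the same winding number about every point outside $B_{n+1}$. This number is $1$ on $M_n^-$ and $0$ on $M_n^+$. So $M_n^\pm\subset\Omega^\pm$, which proves (a).

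Finally, a path crossing $\Gamma$ has its endpoints in $f_k(\mathbb D)$ and $g_k(\mathbb D^*)$ for all large $k$. It therefore meets $\Phi_k(\mathbb T\times\{3\})\subset S_k$. This is (b), and Lemma 3 completes the proof. ∎
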